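\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\bSp}{\mathbf{Sp}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fsp}{\mathfrak{sp}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of finite generation for homology of Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

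\begin{document}

\begin{abstract}
Gaifullin proved that the integral homology of the genus~$g$ Torelli group is finitely generated in degrees $k\le g-2$, for surfaces with at most one puncture or boundary component. We give a short proof of this theorem. We keep his first step, in which the unipotence of symplectic transvections on homology is deduced from Minahan's acyclicity theorem. The rest of the original proof rests on Tavgen's bounded generation theorem and on the Bass--Milnor--Serre theorem on representations of~$\Sp_{2g}(\Z)$. We replace it by a standard lemma on modules of type~$\FP_\infty$, a few identities between transvections, and the pigeonhole principle. The same identities show that the rational homology in this range is an algebraic representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite generation of homology}
Let $\Sigma_{g,p}^b$ be an oriented surface of genus~$g$ with $p$ punctures and $b$ boundary components, where $b+p\le1$; zero indices are dropped. Its mapping class group~$\Mod_{g,p}^b$ acts on $H=H_1(\Sigma_g;\Z)$ and preserves the intersection form~$(\cdot,\cdot)$. The kernel of this action is the \textit{Torelli group}~$\I_{g,p}^b$. Writing $\Gamma=\Sp(H)\cong\Sp_{2g}(\Z)$, we have an extension
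\begin{equation}\label{eq_ext}
1\longrightarrow\I_{g,p}^b\longrightarrow\Mod_{g,p}^b\longrightarrow\Gamma\longrightarrow1,
\end{equation}
so $\Gamma$ acts on the homology of~$\I_{g,p}^b$. The purpose of this paper is to give a short proof of the following theorem.

\begin{thm}[Gaifullin~\cite{Gai26a}]\label{thm_main}
If $b+p\le1$ and $k\le g-2$, then $H_k(\I_{g,p}^b;\Z)$ is a finitely generated abelian group.
\end{thm}

This settled a folk conjecture recorded by Hain~\cite{Hai06}. The case $k=1$ goes back to Johnson~\cite{Joh83}, and Minahan and Putman~\cite{MiPu25} had proved that $H_2(\I_{g,p}^b;\Q)$ is finite-dimensional for $g\ge5$. Some restriction on~$k$ is needed: for example, $\I_2$ is a free group of infinite rank by a theorem of Mess~\cite{Mes92}. More recently, Gaifullin~\cite{Gai26b} showed that $H_2(\I_3;\Z)$ is also finitely generated.

\subsection{Algebraicity}
A representation of~$\Gamma$ on a finite-dimensional $\Q$-vector space is \textit{algebraic} if it extends to a rational representation of the algebraic group~$\bSp_{2g}$. It is then a direct sum of irreducible representations~$\bV_\lambda$, indexed by partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$. As a by-product, our argument gives a new proof of a second result of~\cite{Gai26a}.

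\begin{thm}[Gaifullin~\cite{Gai26a}]\label{thm_alg}
If $b+p\le1$ and $k\le g-2$, then the representation of\/~$\Gamma$ on $H_k(\I_{g,p}^b;\Q)$ is algebraic, and each of its irreducible summands~$\bV_\lambda$ has $\lambda_1\le k$.
\end{thm}

These two theorems are what is needed to turn the conditional computation of Kupers and Randal-Williams~\cite{KuRW20} into a description of the stable rational cohomology of Torelli groups; see~\cite{Gai26a} for this and further applications.

\subsection{Outline of the proof of Theorem~\ref{thm_main}}
By a \textit{transvection} we mean an element $t_x\in\Gamma$ of the form
$$
t_xz=z+(x,z)x,\qquad x\in H.
$$
The proof for a closed surface is an induction on~$k$ that combines three statements.

\begin{thm}[Gaifullin~\cite{Gai26a}]\label{thm_unip}
If\/ $0\le k\le g-2$, then $(t_x-1)^{k+1}H_k(\I_g;\Z)=0$ for every $x\in H$.
\end{thm}

\begin{propos}\label{propos_module}
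If the abelian groups $H_i(\I_g;\Z)$ are finitely generated for all $i<k$, then $H_k(\I_g;\Z)$ is finitely generated as a $\Z[\Gamma]$-module.
\end{propos}

\begin{thm}\label{thm_finite}
Let $g\ge3$, and let $M$ be a finitely generated $\Z[\Gamma]$-module. If there is an $n\ge1$ such that $(t_x-1)^nM=0$ for every $x\in H$, then $M$ is a finitely generated abelian group.
\end{thm}

All three are proved below, and no statement of~\cite{Gai26a} is used as an input. Theorem~\ref{thm_unip} and the idea of its proof are Gaifullin's; we only replace his spectral sequence by dimension shifting. The inductive scheme is also his. The simplification lies in the other two steps.

First, in~\cite{Gai26a} finite generation over~$\Z[\Gamma]$ is available only for $k=2$, from a theorem of Kassabov and Putman~\cite{KaPu20}. For larger~$k$, Sections~6--9 of that paper work around its absence using twisted coinvariants, quasiprojections, and a semisimplicity theorem that Bass, Milnor, and Serre~\cite{BMS67} derived from their solution of the congruence subgroup problem. Proposition~\ref{propos_module} shows that the missing finite generation follows from the induction hypothesis by standard homological algebra.

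Second, Theorem~\ref{thm_finite} is obtained in~\cite{Gai26a}, even for $g\ge2$, from Tavgen's theorem~\cite{Tav91} that \textit{every} element of~$\Gamma$ is a product of boundedly many powers of fixed transvections. We need such a factorization only for the \textit{transvections} themselves, and for them there is an explicit formula. It is a simple instance of the calculations behind Kopeiko's normality theorem~\cite{Kop78} and the decomposition of unipotents~\cite{StVa00}. To pass from transvections to the whole group, we linearize the proof of Dietzmann's lemma, which says that a finite conjugation-invariant set of torsion elements generates a finite group (see~\cite[14.5.7]{Rob96}). According to~\cite[Sect.~1.2]{Gai26b}, Harman has independently proved a version of Theorem~\ref{thm_finite} in unpublished work; we have not seen his argument.

Apart from textbook material, the proof relies on the two results below, both of which are also used in~\cite{Gai26a}. For a primitive class $x\in H$, let $\CC_x$ be Putman's \textit{complex of homologous curves}~\cite{Put08}. Its vertices are the isotopy classes of oriented simple closed curves on~$\Sigma_g$ in the class~$x$, and its simplices are the sets of vertices that can be realized disjointly.

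\begin{theorem}[Minahan~\cite{Min23}]\label{thm_Min}
If $g\ge2$ and $x\in H$ is primitive, then $\widetilde H_i(\CC_x;\Z)=0$ for all $i\le g-3$.
\end{theorem}

A module is \textit{of type~$\FP_\infty$} if it has a resolution by finitely generated free modules. A group is of type~$\FP_\infty$ if its trivial module~$\Z$ is.

\begin{theorem}[Ivanov~\cite{Iva87}, Raghunathan~\cite{Rag68}]\label{thm_FP}
The groups $\Mod_g$ and\/~$\Sp_{2g}(\Z)$ are of type~$\FP_\infty$.
\end{theorem}

The cited papers give finite free resolutions for subgroups of finite index, which suffices by~\cite[Prop.~VIII.5.1]{Bro82}.

\subsection{Structure of the paper}
Sections~\ref{section_unip}, \ref{section_module}, and~\ref{section_finite} prove the three statements above and are independent of one another. Section~\ref{section_main} deduces Theorem~\ref{thm_main}. Section~\ref{section_alg}, which is not needed for Theorem~\ref{thm_main}, proves Theorem~\ref{thm_alg}.

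\subsection{Conventions and notation}
Modules are left modules, and omitted homology coefficients are~$\Z$. We allow $x=0$ in the definition of a transvection, so that $t_0=1$. For $\gamma\in\Gamma$ and $j\in\Z$, we have
$$
\gamma t_x\gamma^{-1}=t_{\gamma x},\qquad t_{jx}=t_x^{j^2}.
$$
The Dehn twist~$T_c$ about a curve~$c$, taken in the appropriate direction, acts on~$H$ as~$t_{[c]}$, and the transvections generate~$\Gamma$; see~\cite[Ch.~6]{FaMa12}.

\section{Proof of Theorem~\ref{thm_unip}}\label{section_unip}

Write $\I=\I_g$. Since $t_x-1$ divides $t_{jx}-1$, we may assume that $x$ is primitive. Let $G\le\Mod_g$ be the preimage of~$\langle t_x\rangle$. This group fixes~$x$, so it acts on~$\CC_x$. For any $G$-module~$N$, the quotient $G/\I=\langle t_x\rangle$ acts on $H_*(\I;N)$: a lift~$T$ of~$t_x$ acts by conjugation on~$\I$ and by multiplication on~$N$. This action is compatible with long exact coefficient sequences; see~\cite[Sect.~III.8]{Bro82}.

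Let $C_*$ be the augmented ordered chain complex of~$\CC_x$, which computes its reduced homology. Thus $C_{-1}=\Z$, and for $j\ge0$ the group~$C_j$ is free abelian on the sequences $\sigma=(c_0,\ldots,c_j)$ of vertices lying in a common simplex, with repetitions allowed.

\begin{lem}\label{lem_trivial}
For $j\ge0$, the element $t_x$ acts trivially on $H_*(\I;C_j)$.
\end{lem}

\begin{proof}
By Shapiro's lemma, $H_*(\I;C_j)$ is generated by the images of the groups $H_*(\I_\sigma;\Z\sigma)$, where $\I_\sigma$ is the stabilizer of the sequence~$\sigma=(c_0,\ldots,c_j)$. Given~$\sigma$, take $T=T_{c_0}$ as the lift of~$t_x$. It fixes~$\sigma$, because each~$c_i$ is equal to~$c_0$ or disjoint from it. It centralizes~$\I_\sigma$, because $hTh^{-1}=T_{h(c_0)}=T$ for $h\in\I_\sigma$. So $t_x$ fixes the image of $H_*(\I_\sigma;\Z\sigma)$ pointwise.
\end{proof}

Let $Z_j\subseteq C_j$ be the group of cycles, with $Z_{-1}=\Z$. By Theorem~\ref{thm_Min}, the sequence of $G$-modules
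$$
0\longrightarrow Z_j\longrightarrow C_j\longrightarrow Z_{j-1}\longrightarrow0
$$
is exact for $0\le j\le g-2$. Fix $k\le g-2$ and put $A_j=H_{k-j}(\I;Z_{j-1})$. Then $A_0=H_k(\I)$ and $A_{k+1}=0$, and for $0\le j\le k$ we have an equivariant exact sequence
$$
H_{k-j}(\I;C_j)\longrightarrow A_j\longrightarrow A_{j+1}.
$$
By Lemma~\ref{lem_trivial}, if $(t_x-1)^m$ annihilates~$A_{j+1}$, then $(t_x-1)^{m+1}$ annihilates~$A_j$. Descending from $A_{k+1}=0$, we obtain $(t_x-1)^{k+1}A_0=0$. \qed

\section{Proof of Proposition~\ref{propos_module}}\label{section_module}

We use the standard fact that if two terms of a short exact sequence of modules are of type~$\FP_\infty$, then so is the third; see~\cite[Prop.~1.4]{Bie81}.

\begin{lem}\label{lem_FP}
A $\Z[\Gamma]$-module~$A$ that is finitely generated as an abelian group is of type~$\FP_\infty$.
\end{lem}

\begin{proof}
Suppose first that $A\cong\Z^r$ as an abelian group. Then $\Z[\Gamma]\otimes A$ with the diagonal action is a free module of rank~$r$. So tensoring with~$A$ the resolution of~$\Z$ provided by Theorem~\ref{thm_FP} gives the required resolution of~$A$. If $A$ is finite, then it is a quotient of the permutation module with basis the set~$A$. The first case applies to this module and to the kernel, so $A$ is of type~$\FP_\infty$. In general, $A$ is an extension of a torsion-free module by a finite one.
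\end{proof}

By Theorem~\ref{thm_FP}, there is a resolution~$F_*$ of~$\Z$ by finitely generated free $\Z[\Mod_g]$-modules. The coinvariants $D_*=(F_*)_{\I_g}$ form a complex of finitely generated free $\Z[\Gamma]$-modules, whose homology is $H_*(\I_g)$ with its usual $\Gamma$-action. Let $Z_i$ and~$B_i$ now denote the cycles and boundaries in~$D_i$. We have exact sequences
$$
0\to B_i\to Z_i\to H_i(\I_g)\to0,\qquad
0\to Z_{i+1}\to D_{i+1}\to B_i\to0.
$$
For $i<k$, the module $H_i(\I_g)$ is of type~$\FP_\infty$ by Lemma~\ref{lem_FP}. Starting from $Z_0=D_0$ and using the two sequences alternately, we find that $B_0,Z_1,B_1,\ldots,Z_k$ are all of type~$\FP_\infty$. In particular, $Z_k$ is a finitely generated $\Z[\Gamma]$-module, and hence so is its quotient~$H_k(\I_g)$. \qed

\section{Proof of Theorem~\ref{thm_finite}}\label{section_finite}

Let $V$ be a free abelian group of finite rank. We call a map $V\to\Gamma$ \textit{tame} if it has the form
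$$
v\longmapsto t_{y_1}^{P_1(v)}\cdots t_{y_m}^{P_m(v)},
$$
where $y_1,\ldots,y_m\in H$ do not depend on~$v$, and the $P_i$ are integer polynomials in the coordinates of~$v$. Tameness is preserved by pointwise products, pointwise inverses, and precomposition with linear maps.

\begin{lem}\label{lem_tame}
If $g\ge3$, then the map $H\to\Gamma$, $x\mapsto t_x$, is tame.
\end{lem}

\begin{proof}
Transvections along pairwise orthogonal vectors~$w_i$ commute, and $\prod t_{w_i}^{n_i}$ sends $z$ to $z+\sum n_i(w_i,z)w_i$. This has two consequences. First, if $(x,y)=0$, then the element $s_{x,y}=t_{x+y}t_x^{-1}t_y^{-1}$ is given by
\begin{equation}\label{eq_s}
s_{x,y}z=z+(x,z)y+(y,z)x.
\end{equation}
Second, pairwise orthogonal vectors $x_1,x_2,x_3$ satisfy the homological lantern relation
\begin{equation}\label{eq_lantern}
t_{x_1+x_2+x_3}=t_{x_1+x_2}\,t_{x_1+x_3}\,t_{x_2+x_3}\,t_{x_1}^{-1}t_{x_2}^{-1}t_{x_3}^{-1}.
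\end{equation}

Fix $e,f\in H$ with $(e,f)=1$, and let $V=\langle e,f\rangle^\perp$. We first show that $u\mapsto t_u$ is tame on~$V$. For $u,v\in V$, formula~\eqref{eq_s} gives $s_{e,u}e=e$ and $s_{e,u}v=v+(u,v)e$. Hence $s_{e,u}$ commutes with~$t_e$, and
$$
s_{e,u}s_{e,v}=s_{e,u+v}\,t_e^{(u,v)}.
$$
So, if $v_1,\ldots,v_l$ is a basis of~$V$ and $u=\sum u_iv_i$, then
$$
s_{e,u}=s_{e,v_1}^{u_1}\cdots s_{e,v_l}^{u_l}\,t_e^{-\sum_{i<j}u_iu_j(v_i,v_j)},
\qquad\text{where}\quad
s_{e,v_i}^{u_i}=t_{e+v_i}^{u_i}t_e^{-u_i}t_{v_i}^{-u_i}.
$$
Thus $u\mapsto s_{e,u}$ is tame on~$V$, and by the same computation so is $u\mapsto s_{f,u}$. Now $s_{e,u}f=f+u$, and therefore
$$
s_{e,u}\,t_f\,s_{e,u}^{-1}=t_{f+u}=s_{f,u}\,t_f\,t_u .
$$
Solving for~$t_u$, we see that $u\mapsto t_u$ is tame on~$V$.

Finally, choose a symplectic basis $e_1,f_1,\ldots,e_g,f_g$ of~$H$. Write $x=x_1+x_2+x_3$ with $x_1\in\langle e_1,f_1\rangle$, $x_2\in\langle e_2,f_2\rangle$, and $x_3\in\langle e_3,f_3,\ldots,e_g,f_g\rangle$. Each of the six vectors on the right-hand side of~\eqref{eq_lantern} depends linearly on~$x$ and lies in $\langle e_i,f_i\rangle^\perp$ for some $i\in\{1,2,3\}$ independent of~$x$. So all six factors are tame functions of~$x$.
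\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_finite}]
Let $R$ be the image of~$\Z[\Gamma]$ in~$\End_\Z(M)$; we use the same notation for elements of~$\Gamma$ and their images in~$R$. Since $M$ is a finitely generated $R$-module, it suffices to prove that the additive group of~$R$ is finitely generated. The relation $(t_x-1)^n=0$ gives, in~$R$,
\begin{equation}\label{eq_powers}
t_x^j\in\Z+\Z t_x+\cdots+\Z t_x^{n-1}\qquad\text{for all }j\in\Z.
\end{equation}
Let $R_d\subseteq R$ be the additive subgroup spanned by the products of $d$ transvections. Then $R_{d-1}\subseteq R_d$ because $t_0=1$. Also $R=\bigcup_dR_d$, by~\eqref{eq_powers} and the fact that transvections generate~$\Gamma$.

By Lemma~\ref{lem_tame} and~\eqref{eq_powers}, there are $y_1,\ldots,y_m\in H$ such that $R_1$ lies in the span of the finitely many elements $t_{y_1}^{j_1}\cdots t_{y_m}^{j_m}$ with $0\le j_i<n$. Hence $R_1$ is finitely generated, and so it is spanned by finitely many transvections $\tau_1,\ldots,\tau_r$. It follows that $R_d$ is spanned by the $r^d$ words of length~$d$ in $\tau_1,\ldots,\tau_r$.

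Suppose that $d>r(n-1)$. In any such word, some letter~$\tau$ occurs at least $n$ times. The identity $t_y\tau=\tau\,t_{\tau^{-1}y}$ moves~$\tau$ one place to the left, replacing the letter it passes by another transvection. Moving the first $n$ occurrences of~$\tau$ to the front, one after another, we rewrite the word as
$$
\tau^n\,t_{w_1}\cdots t_{w_{d-n}},\qquad w_i\in H.
$$
By~\eqref{eq_powers}, this element lies in~$R_{d-1}$. Thus $R_d=R_{d-1}$ for all $d>r(n-1)$, and $R=R_{r(n-1)}$ is finitely generated.
\end{proof}

\begin{remark}
Unipotence entered only through~\eqref{eq_powers}. So $(t-1)^n$ may be replaced by any monic integer polynomial with constant term~$\pm1$. In this form the argument also replaces the use of Tavgen's theorem in the criterion applied to $H_2(\I_3)$ in~\cite[Sect.~1.2]{Gai26b}.
\end{remark}

\section{Proof of Theorem~\ref{thm_main}}\label{section_main}

The case $k=0$ is trivial, so we may assume that $g\ge3$. For the closed surface we use induction on~$k$. Let $k\le g-2$, and suppose that $H_i(\I_g)$ is finitely generated for $i<k$. By Proposition~\ref{propos_module}, $H_k(\I_g)$ is a finitely generated $\Z[\Gamma]$-module. By Theorem~\ref{thm_unip}, it is annihilated by all the elements $(t_x-1)^{k+1}$. By Theorem~\ref{thm_finite}, it is a finitely generated abelian group.

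For the other two surfaces, the Birman and capping sequences~\cite[Sects.~4.2 and~3.6]{FaMa12} restrict to extensions
\begin{equation}\label{eq_Birman}
1\to\pi_1(\Sigma_g)\to\I_{g,1}\to\I_g\to1,\qquad
1\to\Z\to\I_g^1\to\I_{g,1}\to1.
\end{equation}
In each of them, the homology of the kernel~$K$ is free abelian of finite rank, and the quotient~$Q$ acts trivially on it. For the first extension this follows from the definition of~$\I_g$, and the second extension is central. Hence the Lyndon--Hochschild--Serre spectral sequence has
\begin{equation}\label{eq_LHS}
E^2_{i,j}=H_i(Q)\otimes H_j(K).
\end{equation}
Finite generation of homology in degrees $\le g-2$ therefore passes from~$\I_g$ to~$\I_{g,1}$, and then to~$\I_g^1$. \qed

\begin{remark}
In~\cite[Sect.~3]{Gai26a}, all three Torelli groups are made to act on~$\CC_x$. We use this action only for~$\I_g$. For the other two groups, every stabilizer contains the whole point-pushing or disk-pushing subgroup, which is not centralized by any lift of~$t_x$, so the proof of Lemma~\ref{lem_trivial} would not apply.
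\end{remark}

\section{Algebraicity of rational homology}\label{section_alg}

The next proposition is deduced in~\cite[Sect.~10]{Gai26a} from the Bass--Milnor--Serre theorem. Here it follows from Lemma~\ref{lem_tame}.

\begin{propos}\label{propos_alg}
Let $g\ge3$, and let $\rho\colon\Gamma\to\GL(W)$ be a finite-dimensional representation over~$\Q$ in which every transvection is unipotent. Then $\rho$ is algebraic.
\end{propos}

\begin{proof}
Put $N(x)=\log\rho(t_x)$; the series terminates after at most $\dim W$ terms. For fixed~$y$, the operator $\rho(t_y^j)=\exp(jN(y))$ is a polynomial in~$j$. So by Lemma~\ref{lem_tame}, $\rho(t_x)$ and hence~$N(x)$ are polynomial functions of $x\in H$. Since $N(jx)=j^2N(x)$, the polynomial~$N$ is homogeneous of degree~$2$.

Let $X_x=t_x-1\in\fsp_{2g}(\Q)$, so that $t_x=\exp X_x$. The rule $x^2\mapsto X_x$ defines an isomorphism $\Sym^2(H\otimes\Q)\cong\fsp_{2g}(\Q)$. Hence there is a linear map $\varphi\colon\fsp_{2g}(\Q)\to\End(W)$ with $\varphi(X_x)=N(x)$ for all $x\in H$. For $\gamma\in\Gamma$, the identity
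$$
\varphi(\gamma X\gamma^{-1})=\rho(\gamma)\varphi(X)\rho(\gamma)^{-1}
$$
holds when $X=X_x$, and therefore for all~$X$. Take $\gamma=t_y^j$. Both sides are polynomials in~$j$, and comparing the linear terms gives $\varphi([X_y,X])=[\varphi(X_y),\varphi(X)]$. Thus $\varphi$ is a homomorphism of Lie algebras. As $\bSp_{2g}$ is semisimple and simply connected, $\varphi$ is the differential of a rational representation~$\widetilde\rho$ defined over~$\Q$; see~\cite[Ch.~22]{Mil17}. Then $\widetilde\rho(t_x)=\exp N(x)=\rho(t_x)$ for all~$x$, so $\widetilde\rho$ extends~$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_alg}]
We may again assume that $g\ge3$. We claim that, for $k\le g-2$, the representation $W=H_k(\I_{g,p}^b;\Q)$ is algebraic and is annihilated by every $(t_x-1)^{k+1}$. For~$\I_g$ this follows from Theorems~\ref{thm_main} and~\ref{thm_unip} and Proposition~\ref{propos_alg}.

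Consider the two extensions~\eqref{eq_Birman} in turn, assuming the claim for the quotient~$Q$. The corresponding mapping class group acts on the extension by conjugation, and hence on the spectral sequence~\eqref{eq_LHS}. So $W$ has a finite $\Gamma$-invariant filtration whose factors are subquotients of the modules $H_i(Q;\Q)\otimes H_j(K;\Q)$ with $i+j=k$. The two tensor factors are annihilated by $(t_x-1)^{i+1}$ and $(t_x-1)^{j+1}$, respectively, so their product is annihilated by~$(t_x-1)^{k+1}$. Hence $t_x$ is unipotent on~$W$, and $W$ is algebraic by Theorem~\ref{thm_main} and Proposition~\ref{propos_alg}. In particular, $W$ is semisimple. The filtration therefore splits, and $(t_x-1)^{k+1}W=0$. This proves the claim.

The bound on~$\lambda_1$ now follows as in~\cite{Gai26a}. Under the subalgebra $\mathfrak{sl}_2$ generated by~$X_{e_1}$ and~$X_{f_1}$, a highest weight vector of~$\bV_\lambda$ generates an irreducible representation of dimension $\lambda_1+1$. Thus $(t_{e_1}-1)^{\lambda_1}\bV_\lambda\ne0$, which forces $\lambda_1\le k$ whenever $\bV_\lambda$ occurs in~$W$.
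\end{proof}

\end{document}
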